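\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm,enumerate}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Rogue wave patterns of multi-component derivative nonlinear Schr\"odinger equations without the simple-root assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Higher-order vector rogue waves of the $n$-component derivative nonlinear Schr\"odinger equations with a large internal parameter are known to split into first-order rogue waves in the outer region, provided that the nonzero roots of a generalized Wronskian--Hermite polynomial are simple. We prove this splitting without the assumption, for every index vector and any number of large parameters $d_j\sim\kappa_j\eta^j$. Apart from finitely many values of $\arg\eta$, a nonzero root of multiplicity $M$ produces exactly $M$ first-order rogue waves. They are at least $c|\eta|^{1/3}$ apart, and on the scale $|\eta|^{1/2}$ they follow the roots of a Wronskian of Hermite polynomials. The resulting superposition formula holds uniformly on the whole $(x,t)$-plane. No value of $\arg\eta$ is exceptional if $n\le2$, or if the only large parameter is $d_2$ or $d_3$. An explicit example shows that exceptional values do occur in general.
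\end{abstract}

\maketitle

\section{Introduction}

The derivative nonlinear Schr\"odinger (DNLS) equation models Alfv\'en waves in plasmas \cite{Mjolhus} and self-steepening optical pulses \cite{Moses}. Its integrable vector extension is the system of $n$-DNLS equations \cite{Tsuchida}
\begin{equation}\label{eq:dnls}
\ii\mathbf q_t+\mathbf q_{xx}-\ii\left(\|\mathbf q\|_2^2\,\mathbf q\right)_x=\mathbf 0,\qquad \mathbf q=(q_1,\dots,q_n)^T .
\end{equation}
Like the nonlinear Schr\"odinger (NLS) equation, it has rogue waves of arbitrary order that contain free internal parameters. Yang and Yang \cite{YY21,YY23} discovered that, when such a parameter is large, a rogue wave forms a pattern governed by the roots of a special polynomial. Zhang et al.\ \cite{ZHFW} extended this to the three- and four-component NLS equations.

Lin and Ling \cite{LL} treated Eq.~\eqref{eq:dnls} for all $n$. They considered the $l$-type rogue waves, whose index vector has one nonzero entry, with one large parameter $d_m$. Their main theorem says that the solution separates into a lower-order rogue wave near the origin and first-order rogue waves, one for each nonzero root of the generalized Wronskian--Hermite polynomial $W_N^{[m,k,l]}$, $k=n+1$. It assumes that all these roots are simple (Remark~1 of Ref.~\onlinecite{LL}).

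Simplicity is classical for $\{k,m\}=\{2,3\}$ \cite{FOU}. Recently Wu and Zhang \cite{WZ} proved it for $(k,m)=(4,2)$, for $N=2$ with $m>l$, and for $N\ge3$ with $2m>l+(N-1)k$. For fixed $(k,m)$, the last two conditions cover only finitely many $N$. They also found that simplicity fails for some index sets that are not of $l$-type. Patterns governed by the generalized Hermite and Okamoto polynomials, whose roots are simple, are studied in Ref.~\onlinecite{CWWZ}.

Multiple roots arise readily when several parameters are large. For scalar equations, Yang and Yang \cite{YY25} showed that a nonzero multiple root of an Adler--Moser polynomial produces a triangular cluster of first-order rogue waves; see also Ref.~\onlinecite{LL24}. Their proof uses an echelon form special to $k=2$. For the $n$-component NLS equations, Lin and Ling \cite{LL25} treated polynomials with only simple roots, and one family with a single multiple root, where correction terms are added to the parameters to keep a lower-order rogue wave intact. To our knowledge, a general nonzero multiple root has not been treated for $n\ge2$.

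The results of this paper are as follows.
\begin{itemize}
\item The outer region splits completely into first-order rogue waves, whatever the multiplicities of the roots. This holds for every $n$, every index vector and any number of large parameters, outside an explicit finite set of phases (Theorem~\ref{th:main}).
\item The waves produced by one multiple root form a cluster described by a Wronskian of Hermite polynomials. For $n=2$ this is a generalized Okamoto polynomial.
\item The approximation is uniform on the whole plane, with an explicit rate.
\item In the setting of Ref.~\onlinecite{LL}, the splitting holds with no assumption on the roots for all but finitely many values of $\arg d_m$, and for all values if $n\le2$ or $m\le3$ (Theorem~\ref{th:single}).
\end{itemize}
We do not prove that the nonzero roots of $W_N^{[m,k,l]}$ are simple. Neither that conjecture nor Veselov's conjecture on Hermite Wronskians \cite{FHV} is used.

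Our main tool is Sato's expansion of tau functions in Schur functions \cite{SW}. The idea of re-expanding at a multiple root comes from Ref.~\onlinecite{YY25}, and the exponents $1/2$ and $1/3$ also occur for lumps of the KP-I equation \cite{YYKP}. Re-expansion alone does not settle the vector case, because the new polynomial may again have multiple roots. The key step is Theorem~\ref{th:coll}, which reduces the problem to the geometry of one plane curve.

Section~\ref{sec2} studies multiple roots of Wronskians. Section~\ref{sec3} expresses the rogue waves through Lipschitz functions on a compact set. Section~\ref{sec4} contains the pattern theorems and examples, and Section~\ref{sec5} concludes. The longer proofs are in the Appendix.

\section{Preliminaries}\label{sec2}

\subsection{Wronskians and Schur functions}

Fix $L>N\ge1$. Let $\cG$ be the Grassmannian of $N$-dimensional spaces of complex polynomials in $z$ of degree less than $L$. Power series in $\partial=d/dz$ act on these polynomials. For $\by=(y_1,y_2,\dots)$ put
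\[
\E(\by)=\exp\Big(\sum_{j\ge1}y_j\partial^j\Big)=\sum_{j\ge0}S_j(\by)\partial^j,\qquad r\circ\by=(ry_1,r^2y_2,\dots),
\]
and $S_j=0$ for $j<0$. Only $y_1,\dots,y_{L-1}$ matter. Omitted trailing entries of $\by$ are zero, and $\be_m$ is the $m$-th unit vector.

We identify a partition $\nu=(\nu_1\ge\dots\ge\nu_N\ge0)$, $\nu_1\le L-N$, with its index set $\{\gamma_1<\dots<\gamma_N\}$, where $\gamma_i=\nu_{N+1-i}+i-1$. Let $V_\nu=\spn\{z^{\gamma_i}\}$. The partitions of $0$ and $1$ are written $\emptyset$ and $\square$. A space $V\in\cG$ with basis $f_1,\dots,f_N$ has Pl\"ucker coordinates $\pi_\nu(V)=\det(f_j^{(\gamma_i)}(0))$, defined up to a common factor. We use the metric
\[
\dist(V,V')=\frac{\|\pi(V)\wedge\pi(V')\|}{\|\pi(V)\|\,\|\pi(V')\|}.
\]

The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\pi_{\nu'}(\E(\by)V)=\sum_\nu\pi_\nu(V)\,s_{\nu/\nu'}(\by),\qquad
\tau_V(\by):=\pi_\emptyset(\E(\by)V)=\sum_\nu\pi_\nu(V)\,s_\nu(\by),
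\end{equation}
where $s_{\nu/\nu'}=\det(S_{\gamma_j-\gamma_i'})$ and $s_\nu=s_{\nu/\emptyset}$. We have $s_{\nu/\nu}=1$, $s_\square=y_1$ and $s_{\nu/\nu'}(r\circ\by)=r^{|\nu|-|\nu'|}s_{\nu/\nu'}(\by)$. Moreover, $s_\nu(z\be_1)$ is a positive multiple of $z^{|\nu|}$. The dilated space $V^{(r)}=\{f(rz):f\in V\}$ has coordinates $r^{|\nu|}\pi_\nu(V)$ and tau function $\tau_V(r\circ\by)$.

The polynomial $W_V(z)=\tau_V(z\be_1)\not\equiv0$ is the Wronskian of $V$. The $N$ orders of vanishing at $z_0$ of the nonzero elements of $V$ form the index set of a partition $\mu$, called the \emph{type} of $V$ at $z_0$. Likewise their degrees define a partition $\lambda$. Using bases in echelon form in Eq.~\eqref{eq:CB}, we obtain, locally uniformly in $\by$,
\begin{align}
\tau_V(z_0\be_1+r\circ\by)&=r^{|\mu|}\big(C_1s_\mu(\by)+\cO(|r|)\big),&& r\to0,\label{eq:zero}\\
\tau_V(r\circ\by)&=r^{|\lambda|}\big(C_2s_\lambda(\by)+\cO(|r|^{-1})\big),&& r\to\infty,\label{eq:inf}
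\end{align}
where $r$ is complex and $C_1C_2\ne0$. In particular $\deg W_V=|\lambda|$, and $z_0$ is a root of multiplicity $|\mu|$.

Let $r_1(V)\le r_2(V)\le\cdots$ be the moduli of the roots $z_1,z_2,\dots$ of $W_V$, repeated by multiplicity, with $r_i=\infty$ for $i>\deg W_V$. The next proposition is a quantitative form of the finiteness of the Wronski map \cite{EH}.

\begin{prop}\label{pr:size}
Let $r\ge1$. The following hold with constants depending only on $N$ and $L$.
\begin{enumerate}[(i)]
\item If $r_1(V)\ge r$, then $\dist(V,V_\emptyset)=\cO(1/r)$.
\item If $r_1(V)\le r\le r_2(V)$, the coordinates can be normalized so that
$\pi_\emptyset=-z_1$, $\pi_\square=1+\cO(|z_1|/r)$ and $\pi_\nu=\cO(r^{1-|\nu|})$ for all $\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
The function $\max_{|z|\le1}|W_V(z)|/\|\pi(V)\|$ is continuous and positive on the compact set $\cG$. Applying its lower bound to $V^{(r)}$ gives $r^{|\nu|}|\pi_\nu(V)|\le C\max_{|z|\le r}|W_V(z)|$. Normalize $W_V=\prod_i(1-z/z_i)$ in case (i), and $W_V=(z-z_1)\prod_{i\ge2}(1-z/z_i)$ in case (ii). The maximum is then $\cO(1)$ and $\cO(r)$, respectively. Finally, $\pi_\emptyset=W_V(0)$ and $\pi_\square=W_V'(0)$.
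\end{proof}

\subsection{Multiple roots and their collisions}

Let $m\ge2$. A partition is an \emph{$m$-core} if its index set contains $\gamma-m$ whenever it contains $\gamma\ge m$. The $m$-core of $\nu$ is obtained by replacing the indices in each residue class modulo $m$ by the same number of smallest nonnegative integers of that class. If $\partial^mV\subset V$, then every type of $V$ is an $m$-core, and $\tau_V$ does not depend on $y_m$.

We write
\begin{equation}\label{eq:WH}
W^{[m]}_\nu(z)=s_\nu(z\be_1+\be_m),\qquad H_\nu=W^{[2]}_\nu .
\end{equation}
Thus $W_\nu^{[m]}$ is the Wronskian of $\E(\be_m)V_\nu$, and $H_\nu$ is a Wronskian of rescaled Hermite polynomials. For the index set $\{l,l+k,\dots,l+(N-1)k\}$, the polynomial $W^{[m]}_\nu$ is a constant multiple of $W_N^{[m,k,l]}$.

\begin{prop}\label{pr:core}
\begin{enumerate}[(i)]
\item The type of $\E(\be_m)V_\nu$ at $0$ is the $m$-core of $\nu$.
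\item Suppose that, for small $y$, the polynomial $\tau_V(z\be_1+y\be_m)$ has a root $z(y)$ that is holomorphic in $y$ and has constant multiplicity. Then the type of $V$ at $z(0)$ is an $m$-core. In particular, every type of $\E(\be_m)V_\nu$ is an $m$-core.
\item If $\nu$ is a $3$-core, all roots of $H_\nu$ are simple.
\item For every $V\in\cG$, all roots of $\tau_V(\,\cdot\,,u,v)$ are simple for generic $(u,v)\in\mathbb C^2$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The space is a direct sum over the residue classes of the exponents. Suppose that the class $a$, $0\le a<m$, contains the indices $a+mp_1,\dots,a+mp_b$. We have
\[
\E(\be_m)\frac{z^{a+mp}}{(a+mp)!}=\sum_{i=0}^{p}\frac1{(p-i)!}\,\frac{z^{a+mi}}{(a+mi)!}.
\]
The determinant of $(1/(p_j-i)!)_{0\le i<b,\,1\le j\le b}$ is a nonzero multiple of a Vandermonde determinant. So the orders of vanishing in this class are $a,a+m,\dots,a+(b-1)m$.

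(ii) Let $\mu$ be the type at $z_0=z(0)$. As a polynomial in $w$, the left side of Eq.~\eqref{eq:zero} with $\by=w\be_1+\be_m$ has a root of multiplicity $|\mu|$ at $(z(r^m)-z_0)/r$. This point tends to $0$ with $r$, so $W_\mu^{[m]}$ vanishes to order $|\mu|$ at $0$. By (i), $\mu$ has the same size as its $m$-core and hence equals it. For $V=\E(\be_m)V_\nu$, homogeneity gives $z(y)=z_0(1+y)^{1/m}$.

(iii) An index set closed under subtracting $2$ and $3$ is closed under subtracting every $j\ge2$. So only $\emptyset$ and $\square$ are both $2$-cores and $3$-cores. The types of $\E(\be_2)V_\nu$ are $2$-cores by (ii), and they are $3$-cores because this space is $\partial^3$-invariant.

(iv) The leading coefficient in $z$ is constant. On a nonempty open set of $(u,v)$, the distinct roots are holomorphic and have constant multiplicities. By (ii) their types are both $2$-cores and $3$-cores, so they are simple. Hence the discriminant is a nonzero polynomial.
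\end{proof}

The multiplicity of the zero root given by (i) is known \cite{BDS}. For $m=2$, (ii) yields the triangular multiplicities familiar from monodromy-free potentials \cite{DG}. The polynomials in (iii) are the generalized Okamoto polynomials \cite{NY}, whose roots are known to be simple.

The next theorem says that when two roots are close, a collision can be produced by small changes of $y_2$ and $y_3$ alone, even if the higher variables are prescribed.

\begin{theorem}\label{th:coll}
There is a constant $K=K(N,L)$ with the following property. Let $V\in\cG$ and $r>0$ satisfy $r_2(V)\le r$, and let $|y_j|\le r^j$ for $j\ge4$. Then there are $z,u,v\in\mathbb C$ with
\[
|z|\le Kr,\qquad |u|\le Kr^2,\qquad |v|\le Kr^3,
\]
such that $z$ is a multiple root of $\tau_V(\,\cdot\,,u,v,y_4,y_5,\dots)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app1}.
\end{proof}

\section{Rogue wave solutions}\label{sec3}

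\subsection{The determinant formula}

From now on $k=n+1$. The background is the plane wave
\[
q^{0}_\alpha=a_\alpha\ee^{\ii b_\alpha(x+(\|\mathbf a\|_2^2-b_\alpha)t)},\qquad a_\alpha\in\mathbb R\setminus\{0\},\quad b_\alpha\in\mathbb R,\quad 1\le\alpha\le n .
\]
As in Ref.~\onlinecite{LL}, we assume that the characteristic polynomial
\begin{equation}\label{eq:char}
\mathcal D(\chi,\xi)=\Big(\chi-2\xi+\xi\sum_\alpha\frac{a_\alpha^2}{\chi+b_\alpha}\Big)\prod_\alpha(\chi+b_\alpha)
\end{equation}
equals $(\chi-\chi_0)^k$ at a nonreal $\xi=\xi_0$. Since $\mathcal D$ has real coefficients and is affine in $\xi$,
\[
(\xi_0-\xi_0^*)\,\mathcal D(\chi,\xi)=(\xi-\xi_0^*)(\chi-\chi_0)^k-(\xi-\xi_0)(\chi-\chi_0^*)^k .
\]
Because $\mathcal D$ does depend on $\xi$, we have $\beta:=\Im\chi_0\ne0$. At $\xi=0$ the right side has simple roots, so $0,b_1,\dots,b_n$ are distinct. The curve $\mathcal D=0$ is parametrized near $(\chi_0,\xi_0)$ by
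\begin{equation}\label{eq:param}
\xi=\xi_0+(\xi_0-\xi_0^*)\varepsilon^k,\qquad \chi=\chi_0+\frac{2\ii\beta\rho}{1-\rho},\qquad \rho=\varepsilon(1+\varepsilon^k)^{-1/k}.
\end{equation}
This is the local parameter of Ref.~\onlinecite{LL} with $\xi^{[1]}=\xi_0-\xi_0^*$. Another choice of $\xi^{[1]}$ only rescales $\varepsilon$ and the internal parameters.

Let $\cN=(N_1,\dots,N_n)$ be a vector of nonnegative integers with sum $N\ge1$, and take $L=kN$. The index set $\{l+ki:1\le l\le n,\ 0\le i<N_l\}$ defines a $k$-core $\lambda$, and we put $\Gamma=|\lambda|$. Given internal parameters $\mathbf d^{[l]}=(d^{[l]}_1,d^{[l]}_2,\dots)$, let $\zeta^{[l]}$ be the series
\[
\ii(\chi-\xi)x+\ii(\chi^2+\|\mathbf a\|_2^2\chi-2\xi^2)t+\sum_{j\ge1}d_j^{[l]}\varepsilon^j
\]
without its constant term. A starred series has conjugated coefficients and a second variable $\hat\varepsilon$. Put
\[
\mathcal K=\frac{2\ii\beta}{\chi-\chi^*},\qquad
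\mathcal K^{[0]}=\frac{\chi^*}{\chi_0^*}\,\mathcal K,\qquad
\mathcal K^{[\alpha]}=\frac{\chi}{\chi_0}\frac{\omega_\alpha^*}{\omega_\alpha}\,\mathcal K,\qquad
\omega_\alpha=\frac{\chi+b_\alpha}{\chi_0+b_\alpha}.
\]
For $0\le\alpha\le n$, let $\mathbf M^{[\alpha]}$ be the $N\times N$ matrix whose entry in row $\gamma'=l'+ki'$ and column $\gamma=l+ki$ is the coefficient of $\hat\varepsilon^{\gamma'}\varepsilon^{\gamma}$ in $\mathcal K^{[\alpha]}\exp(\zeta^{[l]}+\zeta^{[l']*})$. Theorem~3 of Ref.~\onlinecite{LL}, in the generating-function form used in its proof, states that
\begin{equation}\label{eq:rw}
q_\alpha^{[\cN]}=\Big(-\frac{\ii q^0_\alpha}{b_\alpha}\,\frac{\det\mathbf M^{[\alpha]}}{\det\mathbf M^{[0]}}\Big)_x,\qquad 1\le\alpha\le n,
\end{equation}
solves Eq.~\eqref{eq:dnls}. We write $\hat q_\alpha^{[\cN]}=q_\alpha^{[\cN]}/q_\alpha^0$, and $\hat q_\alpha^{[\cN]}=1$ for $\cN=\mathbf 0$.

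We identify the $(x,t)$-plane with $\mathbb C$ by
\begin{equation}\label{eq:Z}
Z=X+\ii T=-2\beta\big(x+(2\chi_0+\|\mathbf a\|_2^2)t\big).
\end{equation}
By Eq.~\eqref{eq:param}, the nonconstant part of $\ii\chi x+\ii(\chi^2+\|\mathbf a\|_2^2\chi)t$ is
\[
\frac{Z\rho}{1-\rho}+\frac{\ii T\rho^2}{(1-\rho)^2}=\sum_{j\ge1}(X+\ii jT)\rho^j=:\sum_{j\ge1}\ell_j(Z)\varepsilon^j .
\]
The map $\bl=(\ell_1,\ell_2,\dots)$ is real-linear, and
\begin{equation}\label{eq:ell}
\ell_1=Z,\qquad \ell_2=X+2\ii T,\qquad
\ell_3=\begin{cases}X+3\ii T,&n\ge2,\\ (X+5\ii T)/2,&n=1.\end{cases}
\end{equation}
In particular, $\ell_2$ and $\ell_3$ vanish only at $Z=0$.

The first-order rogue wave corresponds to $\cN=(1,0,\dots,0)$ and $d_1^{[1]}=0$. With $g_0=2\ii\beta/\chi_0$ and $g_\alpha=2\ii\beta/(\chi_0+b_\alpha)\ne g_0$, it is
\begin{equation}\label{eq:first}
\begin{aligned}
\hat q_\alpha^{[1]}(Z)&=\Big(1-\frac{\ii}{b_\alpha}\partial_x\Big)\frac{(Z-1+g_0-g_\alpha)(Z-1+g_\alpha)^*+1}{(Z-1)(Z-1+g_0)^*+1}\\
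&=1+2\ii\,\Im\frac{g_0-g_\alpha}{Z}+\cO(|Z|^{-2}),\qquad Z\to\infty .
\end{aligned}
\end{equation}

\subsection{Rogue waves as functions on a compact set}

Let $\cG_k=\{V\in\cG:\partial^kV\subset V\}$, a compact set. To the solution \eqref{eq:rw} we attach the spaces
\begin{equation}\label{eq:VZ}
V(Z)=\E(\bl(Z))\bigoplus_{l=1}^n\E(\mathbf d^{[l]})\spn\{z^{l+ki}:0\le i<N_l\}\in\cG_k .
\end{equation}
Every $k$-core $\nu$ determines an index vector $\cN(\nu)$ as follows. Delete from its index set the longest initial run $0,1,\dots,p-1$, subtract $p$ from the remaining indices, and count them in each of the residue classes $1,\dots,n$ modulo $k$.

\begin{theorem}\label{th:F}
There are Lipschitz functions $F_\alpha:\cG_k\to\mathbb C$, depending only on $N$ and the background, such that $F_\alpha(V_\emptyset)=1$ and
\[
\hat q_\alpha^{[\cN]}(Z)=F_\alpha(V(Z)).
\]
For every $k$-core $\nu$ and every $\bc$, the function $F_\alpha(\E(\bl(Z)+\bc)V_\nu)$ is the rogue wave $\hat q_\alpha^{[\cN(\nu)]}(Z;\bc)$ with all $\mathbf d^{[l]}=\bc$.
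\end{theorem}
\begin{proof}
See Appendix~\ref{app2}.
\end{proof}

It therefore suffices to estimate distances in $\cG$.

\begin{prop}\label{pr:local}
Fix a partition $\mu$, a vector $\bc$ and $C_0>0$. There are $C,\delta_0>0$ such that, with $\by=\bl(Y)+\bc$ and $\Lambda=1+|Y|$, the following hold.
\begin{enumerate}[(i)]
\item $\dist(\E(\by)V_\mu,V_\emptyset)\le C/\Lambda$ for all $Y\in\mathbb C$.
\item Suppose that $V$ has type $\mu$ at $0$, $\pi_\mu(V)=1$, and $|\pi_\nu(V)|\le C_0r^{|\mu|-|\nu|}$ for all $\nu$. Then $\dist(\E(\by)V,\E(\by)V_\mu)\le C/r$ whenever $\Lambda\le\delta_0r$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $M=|\mu|$. The coordinates of $\E(\by)V_\mu$ are $p_\nu=s_{\mu/\nu}(\by)=\cO(\Lambda^{M-|\nu|})$. Since $p_\mu=1$ and $p_\emptyset=s_\mu(\be_1)Y^M+\cO(\Lambda^{M-1})$, the norm $\|p\|$ is comparable to $\Lambda^M$. This gives (i).

In (ii), all other nonzero coordinates of $V$ have $|\nu|>M$. By Eq.~\eqref{eq:CB}, the coordinates of $\E(\by)V$ are $p+p'$ with $p'_\nu=\cO(\Lambda^{M+1-|\nu|}/r)$. For small $\delta_0$ we have $\|p'\|\le\|p\|/2$. Two distinct partitions have total size at least $1$, so $\|p\wedge p'\|=\cO(\Lambda^{2M}/r)$. This gives (ii).
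\end{proof}

\section{Rogue wave pattern and asymptotic analysis}\label{sec4}

We take internal parameters of the form
\begin{equation}\label{eq:large}
d_j^{[l]}=\kappa_j^{[l]}\eta^j+c_j,\qquad \eta=R\ee^{\ii\vartheta},\quad R\to\infty,
\end{equation}
where $\kappa_j^{[l]}$ and $c_j$ $(j\ge1)$ are arbitrary fixed complex numbers. Let
\[
U=\bigoplus_{l=1}^n\E(\boldsymbol\kappa^{[l]})\spn\{z^{l+ki}:0\le i<N_l\},\qquad P=W_U .
\]
The governing polynomial $P$ has degree $\Gamma$. Up to a constant, it is the generalized mixed Adler--Moser polynomial of Ref.~\onlinecite{LL25}. The type of a root of $P$ means the type of $U$ there. Let $\hat\lambda$ be the type at $0$, and put $\Gamma_0=|\hat\lambda|$ and $\hat\cN=\cN(\hat\lambda)$. Since $V(Z)=\E(\bl(Z)+\bc)U^{(1/\eta)}$, we may normalize
\begin{equation}\label{eq:tauZ}
\tau_{V(Z)}(\by)=\tau_U\big(\eta^{-1}\circ(\by+\bl(Z)+\bc)\big).
\end{equation}
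A single large parameter $d_m=\eta^m$ corresponds to $U=\E(\be_m)V_\lambda$ and $P=W_\lambda^{[m]}$.

\subsection{Resonant phases}

Let $z_0\ne0$ be a root of $P$ of type $\mu$ and multiplicity $M=|\mu|$. For small $(u,v)$, the polynomial $\tau_U(\,\cdot\,,u,v)$ has $M$ roots $w_1,\dots,w_M$ near $z_0$. Their discriminant
\[
\Delta_{z_0}(u,v)=\prod_{i\ne j}(w_i-w_j)
\]
is holomorphic, and it is not identically zero by Proposition~\ref{pr:core}(iv). Let $\Delta_{z_0}^{\rm in}$ be the sum of its Taylor terms $u^av^b$ with the least value of $a+2b$. We call $\vartheta$ \emph{resonant} if, for some nonzero root $z_0$,
\begin{equation}\label{eq:res}
\Delta^{\rm in}_{z_0}(A_2,A_3)=0,\qquad A_j=\ee^{-\ii\vartheta}\ell_j(\ee^{\ii\vartheta}z_0).
\end{equation}

\begin{prop}\label{pr:res}
The root $z_0$ gives at most $M(M-1)/3$ resonant phases modulo $\pi$. It gives none if $H_\mu$ has only simple roots, or if $n\le2$, or if $U=\E(\be_m)V_\lambda$ with $m\in\{2,3\}$.
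\end{prop}
\begin{proof}
Put $B=M(M-1)$. By Eq.~\eqref{eq:zero} and Hurwitz's theorem,
\begin{equation}\label{eq:disc}
r^{-B}\Delta_{z_0}(r^2u,r^3v)\to\Delta^\mu(u,v),\qquad r\to0,
\end{equation}
where $\Delta^\mu$ is the same product for the roots of $s_\mu(\,\cdot\,,u,v)$. By Proposition~\ref{pr:core}(iv), $\Delta^\mu\not\equiv0$. So every monomial of $\Delta_{z_0}$ has $2a+3b\ge B$, with equality for at least one. The least value of $a+2b$ is therefore at most $2B/3$. Hence $\Delta^{\rm in}_{z_0}$ is a constant times a power of $u$ times at most $B/3$ factors $v-\theta u^2$.

We have $A_2A_3\ne0$. For $n\ge2$ and $X+\ii T=\ee^{\ii\vartheta}z_0$, Eq.~\eqref{eq:ell} gives
\[
\frac{z_0A_3}{A_2^2}=1+\Big(\frac{T}{X+2\ii T}\Big)^2 .
\]
The right side determines $X/T\in\mathbb R\cup\{\infty\}$, and thus $\vartheta$ modulo $\pi$. So each factor gives at most one resonant phase.

In the remaining assertions, which include $n=1$, we show that $\Delta^{\rm in}_{z_0}$ is a monomial. If $H_\mu$ has simple roots, then $\Delta^\mu(1,0)\ne0$, so $u^{B/2}$ occurs. Every other monomial has $a+2b>B/2$. If $n=2$ or $m=3$, then $\mu$ is a $3$-core, and $H_\mu$ has simple roots by Proposition~\ref{pr:core}. If $n=1$, then $\Delta_{z_0}$ depends only on $v$.

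Finally, let $m=2$. For each small $u$, the Wronskian of $\E(u\be_2)U$ has an $M$-fold root at $z_0\sqrt{1+u}$. Eq.~\eqref{eq:disc} for that space gives $\Delta_{z_0}(u,v)=\cO(|v|^{B/3})$ as $v\to0$. So every monomial has $b\ge B/3$. The one with $2a+3b=B$ is then $v^{B/3}$, and it alone minimizes $a+2b$.
\end{proof}

\subsection{Higher-order rogue wave patterns}

Define the separation scale
\begin{equation}\label{eq:D}
D=\begin{cases}
R,&\text{if all nonzero roots of $P$ are simple},\\
R^{1/2},&\text{if not, but $H_\mu$ has simple roots for the type $\mu$ of each nonzero root},\\
R^{1/3},&\text{otherwise}.
\end{cases}
\end{equation}

\begin{theorem}\label{th:main}
Let $n$, $\cN$, $\boldsymbol\kappa^{[l]}$ and $\bc$ be arbitrary, and let $\Theta$ be a compact set of nonresonant phases. There are $c,C>0$ such that, for all large $R$ and all $\vartheta\in\Theta$, there exist points $Z_1,\dots,Z_{\Gamma-\Gamma_0}$ with the following properties.
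\begin{enumerate}[1.]
\item $|Z_i-Z_j|\ge cD$ for $i\ne j$.
\item Let $z_0\ne0$ be a root of $P$ of type $\mu$, and let $h$ be a root of $H_\mu$ of multiplicity $p$. Then exactly $p$ of the points satisfy
\begin{equation}\label{eq:pos}
Z_i=\eta z_0+h\sqrt{\ell_2(\eta z_0)}+\cO\big(R^{(p-1)/(2p)}\big).
\end{equation}
These account for all the points. For $p=1$ the error is $\cO(1)$.
\item The rogue wave with parameters \eqref{eq:large} satisfies, for $1\le\alpha\le n$,
\begin{equation}\label{eq:main}
\sup_{Z\in\mathbb C}\Big|\hat q_\alpha^{[\cN]}(Z)-\hat q_\alpha^{[\hat\cN]}(Z;\bc)-\sum_{i=1}^{\Gamma-\Gamma_0}\big(\hat q_\alpha^{[1]}(Z-Z_i)-1\big)\Big|\le\frac CD .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app3}.
\end{proof}

The branch of the square root does not matter, since $H_\mu$ is even or odd. For $n=2$, every phase is allowed, $D\ge R^{1/2}$, and every cluster is located up to $\cO(1)$ by a generalized Okamoto polynomial. For $n=1$, each $H_\mu$ is a monomial, and Ref.~\onlinecite{YY25} describes the clusters more finely than Eq.~\eqref{eq:pos}.

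With one large parameter we obtain the following extension of Theorems~4 and~5 of Ref.~\onlinecite{LL}.

\begin{theorem}\label{th:single}
Let $\cN$ be any index vector and $m\ge2$. Let all $\mathbf d^{[l]}$ equal $d_m\be_m+\bc$, where $\bc$ is fixed and $c_m=0$. Let $\hat\lambda$ be the $m$-core of $\lambda$. For all but finitely many values of $\arg d_m$, as $|d_m|\to\infty$, the solution separates in the sense of Eq.~\eqref{eq:main} into the rogue wave of index $\cN(\hat\lambda)$ at the origin and exactly $|\lambda|-|\hat\lambda|$ first-order rogue waves. Their mutual distances are at least $c|d_m|^{1/(3m)}$, and the error is $\cO(|d_m|^{-1/(3m)})$.

No value of $\arg d_m$ is excluded if $n\le2$ or $m\le3$. If $n=2$ or $m=3$, the exponent $1/(3m)$ can be replaced by $1/(2m)$. If the nonzero roots of $W_\lambda^{[m]}$ are simple, no value is excluded and the exponent can be replaced by $1/m$.
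\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:main} with $\eta^m=d_m$, and use Propositions~\ref{pr:core} and~\ref{pr:res}.
\end{proof}

\begin{remark}
Both theorems also hold for the rogue waves of the $n$-component NLS equations in Theorem~1 of Ref.~\onlinecite{LL25}, which include those of the Manakov system at a triple root. The characteristic polynomial there is again real and affine in the spectral parameter, so Eqs.~\eqref{eq:param} and~\eqref{eq:ell} hold with $Z=-2\beta(x+\chi_0t)$. The denominator is a positive Gram determinant. Theorem~\ref{th:F} then follows as in Appendix~\ref{app2}, with $F_\alpha=G_\alpha$ and without the factor $1-\rho$ in $J_i$. Nothing else in the proofs depends on the equation.
\end{remark}

\subsection{Examples}

\begin{enumerate}[1.]
\item \textbf{A pentagon of pairs in the $2$-DNLS equation.}
Take $\cN=(1,3)$, with index set $\{1,2,5,8\}$, and one large parameter $d_5=\eta^5$. Then
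\[
U=\spn\{z,\ z^2,\ z^5+120,\ z^8+6720z^3\},
\]
and the Wronskian of this basis is
\[
1512z^{10}-241920z^5+9676800=1512(z^5-80)^2 .
\]
The first three basis elements have Wronskian $12(z^5+20)$, which is nonzero at the roots. So the orders $0,1,2$ occur there, and $\mu=(2)$. Since $H_{(2)}(w)=w^2/2+1$, the solution splits for every phase into ten first-order rogue waves at
\[
Z=\eta z_0\pm\ii\sqrt{2\ell_2(\eta z_0)}+\cO(1),\qquad z_0^5=80 .
\]
The pentagon has size of order $|d_5|^{1/5}$, and each pair has width of order $|d_5|^{1/10}$.

This example belongs to an infinite family. For $\cN=(j,2j+1)$, the partition $\lambda$ has Frobenius form $(3j+1,\dots,4,1\,|\,3j,\dots,3,0)$. It is the double of a strict partition, so $s_\lambda(y_1,0,y_3,0,\dots)$ is a constant times the square of a Schur $Q$-function (Ref.~\onlinecite{Mac}, Ch.~III, \S8, Example~9). Thus for odd $m$ no root of $W_\lambda^{[m]}$ is simple, while Theorem~\ref{th:single} applies for every phase.

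\item \textbf{A pentagon of triples in the $3$-DNLS equation.}
Wu and Zhang \cite{WZ} observed that the index set $\{2,3,6,10\}$ gives $W^{[5]}_\lambda\propto(z^5-180)^3$. This set corresponds to $\cN=(0,3,1)$. The elements $z^2$, $z^3$, $z^6+720z$ of $U$ have Wronskian $12z^3(z^5+120)$, so $\mu=(3)$ and $H_\mu(w)=w^3/6+w$. For large $d_5$ of any phase there are fifteen first-order rogue waves. They are given by Eq.~\eqref{eq:pos} with $z_0^5=180$, $h\in\{0,\pm\ii\sqrt6\}$ and $p=1$.

\item \textbf{The separation $R^{1/3}$ is attained.}
Take $n=3$, $\cN=(1,0,1)$, $d_1^{[l]}=-\eta$, and all other parameters zero. The points $Z_i$ are the zeros of $\tau_{V(Z)}(\mathbf 0)$ (see Appendix~\ref{app3}), which is proportional to $(Z-\eta)^3-3\ell_3(Z)$. Their mutual distances have exact order $R^{1/3}$.

\item \textbf{A resonant phase in the $4$-DNLS equation.}
Take $\cN=(0,1,0,1)$, $\bc=\mathbf 0$, and $\sum_j\kappa_j^{[l]}\varepsilon^j=\ln(1+\varepsilon)-2\varepsilon$ for $l=2,4$. With $w=z-2$ we find $P\propto w^3(w^2+5w+8)$, so $z_0=2$ is a triple root and $\Gamma_0=0$. Let $\vartheta=0$. The space $V(2R)$ is the image of $\spn\{z^2,z^4\}$ under
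\[
(1+R\partial)\,\ee^{2R(\partial^2+\partial^3+\partial^4)}=1+R\partial+2R\partial^2+(2R^2+2R)\partial^3+(4R^2+2R)\partial^4+\cdots.
\]
Let $f_1$ and $f_2$ be the images of $z^2/2$ and $z^4/24$. Then
\[
f_1=\frac{z^2}2+R(z+2),\qquad f_2-2Rf_1=\frac{z^4}{24}+R\Big(\frac{z^3}6+2z+2\Big).
\]
Hence $V(2R)\to V_*=\spn\{z+2,\ z^3/6+2z+2\}$, and
\[
\hat q_\alpha^{[\cN]}(2R+Y)\to F_\alpha(\E(\bl(Y))V_*),\qquad R\to\infty .
\]
For large $|Y|$, the space $\E(\bl(Y))V_*$ has $\pi_\emptyset=Y^3/3+\cO(|Y|^2)$ and $\pi_\square=Y^2+\cO(|Y|)$, and its other coordinates are $\cO(|Y|)$. It is therefore within $\cO(|Y|^{-2})$ of $\E(\bl(Y/3))V_\square$. By Theorem~\ref{th:F} and Eq.~\eqref{eq:first}, the $1/Y$ tail of the limit is three times that of a first-order rogue wave.

If Eq.~\eqref{eq:main} held with separated points $Z_i$, the limit would be $1$ or a translate of $\hat q_\alpha^{[1]}$. So a higher-order rogue wave survives at distance of order $R$ from the origin. Resonant phases must therefore be excluded in Theorem~\ref{th:main}.
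\end{enumerate}

\section{Conclusions and Discussions}\label{sec5}

The splitting of vector rogue waves of the $n$-DNLS equations does not require simple roots. At a nonzero root of the governing polynomial, the terms $\ell_2(Z)$ and $\ell_3(Z)$ have size $R$. They separate a root of any multiplicity into first-order rogue waves unless the phase satisfies Eq.~\eqref{eq:res}. At the origin these terms vanish, which is why a lower-order rogue wave remains there.

Three questions are not settled here. For one large parameter with $n\ge3$ and $m\ge4$, we have not shown that the finite set of resonant phases is empty; for $l$-type solutions this would follow from the simplicity conjecture. We have not determined the exact shape of the sub-cluster at a multiple root of $H_\mu$. Finally, the bounded terms $c_j$ in Eq.~\eqref{eq:large} are common to all $l$. This is no restriction for $l$-type solutions, but terms depending on $l$ may create further scales.

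\appendix
\section{Proofs}

\subsection{\label{app1}The proof of Theorem \ref{th:coll}}

\begin{proof}
Replacing $V$ by $V^{(r)}$, we may take $r=1$. By Hurwitz's theorem, the condition $r_2(V)\le1$ is closed. So the admissible data $(V,y_4,\dots,y_{L-1})$ form a compact set, and it suffices to find a constant $K$ that works in a neighborhood of each datum.

Fix a datum and put $V'=\E(0,0,0,y_4,\dots)V$. This space has the same degrees as $V$. They define a partition $\lambda$ with $M=|\lambda|\ge2$. The polynomial $\tau_{V'}(\,\cdot\,,u,v)$ has degree $M$ and constant leading coefficient. Hence the product $\Delta(u,v)=\prod_{i\ne j}(w_i-w_j)$ over its roots is a polynomial. By Eq.~\eqref{eq:inf}, $\Lambda^{-M(M-1)}\Delta(\Lambda^2u,\Lambda^3v)$ tends, as $\Lambda\to\infty$, to the same product for $s_\lambda$. This limit is not identically zero by Proposition~\ref{pr:core}(iv). Thus $\Delta$ is not constant.

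Choose a complex line in $\mathbb C^2$ on which $\Delta$ is not constant. In this line choose a closed disc $\mathcal B$ such that $\Delta$ has a zero inside and none on the boundary. Choose $K$ so that, for $(u,v)\in\mathcal B$, the numbers $u$, $v$ and all $M$ roots have modulus less than $K$.

For nearby data, the tau function is uniformly close to the original one on $\{|z|\le K\}\times\mathcal B$. Its degree may be larger, but by Rouch\'e's theorem it has exactly $M$ roots in $|z|<K$. The product of their differences is holomorphic on $\mathcal B$ and uniformly close to $\Delta$. By Rouch\'e's theorem again, it has a zero in $\mathcal B$. This gives the required multiple root.
\end{proof}

\subsection{\label{app2}The proof of Theorem \ref{th:F}}

\begin{proof}
Power series in $\varepsilon$ act on polynomials through $\varepsilon=\partial$. We divide the proof into three parts.

\noindent\textbf{1. Definition of $F_\alpha$.}
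Eq.~\eqref{eq:param} gives
\[
\mathcal K=\frac{(1-\rho)(1-\rho^*)}{1-\rho\rho^*}=\sum_{i\ge0}(1-\rho)\rho^i\,(1-\rho^*)\rho^{*i}.
\]
Put $J_if=((1-\rho)\rho^if)(0)$ and $\langle f,g\rangle=\sum_iJ_if\,(J_ig)^*$. This is an inner product, since $\rho=\varepsilon+\cdots$. For $V\in\cG$ with basis $f_1,\dots,f_N$, define
\begin{equation}\label{eq:G}
G_\alpha(V)=\frac{\det\big(\langle\chi_0^{-1}\chi\,\omega_\alpha^{-1}f_j,\ \omega_\alpha f_i\rangle\big)}{\det\big(\langle f_j,\ \chi_0^{-1}\chi f_i\rangle\big)},\qquad
F_\alpha(V)=G_\alpha(V)-\frac{\ii}{b_\alpha}\frac{d}{dx}G_\alpha(\ee^{\ii x\chi}V)\Big|_{x=0}.
\end{equation}
These functions do not depend on the basis, and they are smooth where the denominator is nonzero.

For a series $\phi$, the coefficient of $\varepsilon^\gamma$ in $\phi\,\ee^{\zeta^{[l]}}$ is $(\phi f)(0)$, where $f=\ee^{\zeta^{[l]}}z^\gamma/\gamma!$. These polynomials $f$ span $V(Z)$, because the terms of $\zeta^{[l]}$ containing $\xi$ are series in $\partial^k$ and preserve every space in $\cG_k$. So the ratio in Eq.~\eqref{eq:rw} is $G_\alpha(V(Z))$, and $\hat q_\alpha^{[\cN]}=F_\alpha(V(Z))$. Series with constant term $1$ act on $V_\emptyset$ with determinant $1$, so $F_\alpha(V_\emptyset)=1$.

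\noindent\textbf{2. The denominator does not vanish on $\cG_k$.}
By Eq.~\eqref{eq:char}, $\psi:=\chi/\xi=2-\sum_\alpha a_\alpha^2/(\chi+b_\alpha)$. Multiplying $\mathcal K$ by $\chi-\chi^*$ and by $\psi-\psi^*$ gives
\begin{align}
\langle\chi f,g\rangle-\langle f,\chi g\rangle&=2\ii\beta f(0)\,g(0)^*,\label{eq:id1}\\
\langle\psi f,g\rangle-\langle f,\psi g\rangle&=2\ii\beta\sum_\alpha a_\alpha^2\,B_\alpha f\,(B_\alpha g)^*,\label{eq:id2}
\end{align}
where $B_\alpha f=((\chi+b_\alpha)^{-1}f)(0)$.

Let $V\in\cG_k$, and let $V_0$ be the space of $g\in V$ with $\langle f,\chi g\rangle=0$ for all $f\in V$. Take $g\in V_0$. Eq.~\eqref{eq:id1} with $f=g$ gives $g(0)=0$, and then $\langle\chi f,g\rangle=0$ for all $f\in V$. Since $\xi V=V$, also $\langle\psi f,g\rangle=0$ for all $f\in V$. Eq.~\eqref{eq:id2} with $f=g$ now gives $B_\alpha g=0$ for every $\alpha$, and then $\langle f,\psi g\rangle=0$ for all $f\in V$. This says that $\xi^{-1}g\in V_0$.

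So $V_0$ is invariant under $\xi^{-1}$, hence under $\xi$ and the nilpotent operator $\partial^k$. If $V_0\ne0$, it contains some $g\ne0$ of degree $p\le n$. The series $\phi=(\chi-\chi_0)^p/\prod_\alpha(\chi+b_\alpha)$ has order exactly $p$ in $\varepsilon$, so $(\phi g)(0)\ne0$. But $\phi$ is a linear combination of $1$ and the series $(\chi+b_\alpha)^{-1}$, so $(\phi g)(0)=0$. This contradiction shows that $V_0=0$.

Thus $F_\alpha$ is smooth on a neighborhood in $\cG$ of the compact set $\cG_k$, and so it is Lipschitz on $\cG_k$.

\noindent\textbf{3. Reduction of the order.}
Suppose that $1\in V\in\cG_k$, and take $f_1=1$. The series applied to the basis in $G_\alpha$ all fix $f_1$, and $(J_if_1)_i=(1,0,\dots)$. In both determinants take the Schur complement of the $(1,1)$ entry. This removes the term $J_0$ from the inner product. Since $J_{i+1}f=J_i(\rho f)$, we get $G_\alpha(V)=G_\alpha(\rho V)$, with the right side formed in dimension $N-1$.

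Moreover $\rho V=\partial(1+\partial^k)^{-1/k}V=\partial V$. The same applies to $\ee^{\ii x\chi}V$, so $F_\alpha(V)=F_\alpha(\partial V)$. For $V=\E(\bl(Z)+\bc)V_\nu$, this step deletes the index $0$ and lowers the other indices by one. Repeating it proves the last assertion.
\end{proof}

\subsection{\label{app3}The proof of Theorem \ref{th:main}}

\begin{proof}
After normalization, $U^{(1/\eta)}$ satisfies the hypothesis of Proposition~\ref{pr:local}(ii) with $\mu=\hat\lambda$, $r=R$, and $C_0$ independent of $\eta$. Fix $\delta>0$ smaller than half the corresponding $\delta_0$, and such that distinct points of $\{0\}\cup P^{-1}(0)$ are more than $3\delta$ apart. Put
\[
\Omega=\{|Z|\ge\delta R/2\},\qquad \Psi(Z)=\tau_{V(Z)}(\mathbf 0)=W_{V(Z)}(0),
\]
with the normalization \eqref{eq:tauZ}. The function $\Psi$ is a polynomial in $Z$ and $Z^*$. We define the points $Z_i$ to be its zeros in $\Omega$.

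\noindent\textbf{1. The scales $R$ and $R^{1/2}$.}
Consider a sequence with $R\to\infty$, $\vartheta\in\Theta$ and $Z\in\Omega$. After passing to a subsequence, $\vartheta$ converges, and $Z/\eta$ tends to $\infty$ or to some $z_0\ne0$.

If $Z/\eta\to\infty$, then by Eqs.~\eqref{eq:inf} and~\eqref{eq:tauZ}, $(\eta/Z)^\Gamma W_{V(Z)}(Zz)$ tends to a nonzero multiple of $(z+1)^\Gamma$. Hence $r_1(V(Z))/R\to\infty$.

If $Z/\eta\to z_0$, then $W_{V(Z)}(\eta z)\to P(z_0+z)$. Let $\mu$ be the type at $z_0$ and $M=|\mu|\ge0$. Exactly $M$ roots of $W_{V(Z)}$ are $o(R)$, and the others have exact order $R$. Put $\sigma=\sqrt{\ell_2(\eta z_0)}$, which has exact order $R^{1/2}$. By Eq.~\eqref{eq:tauZ}, $W_{V(Z)}(\eta z_0-Z+\sigma w)$ is the value of $\tau_U$ at
\[
z_0\be_1+\frac\sigma\eta\circ\Big(w+\frac{c_1}\sigma,\ \frac{\ell_2(Z)+c_2}{\sigma^2},\ \frac{\ell_3(Z)+c_3}{\sigma^3},\dots\Big).
\]
Eq.~\eqref{eq:zero} therefore gives, locally uniformly in $w$,
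\begin{equation}\label{eq:herm}
(\eta/\sigma)^M\,W_{V(Z)}(\eta z_0-Z+\sigma w)=C_1H_\mu(w)+\cO\big(R^{-1/2}+|Z-\eta z_0|/R\big).
\end{equation}

\noindent\textbf{2. Separation of the roots.}
We claim that there is $c_0>0$ such that, for all large $R$,
\begin{equation}\label{eq:sep}
r_2(V(Z))\ge c_0D\qquad(Z\in\Omega,\ \vartheta\in\Theta).
\end{equation}
Otherwise there is a sequence as in Part~1 with $r_2(V(Z))=o(D)$. By Part~1, $Z/\eta$ then tends to a nonzero multiple root $z_0$ of $P$. This is impossible if $D=R$.

If $D=R^{1/2}$, then $H_\mu$ has $M$ distinct roots $h_i$. By Eq.~\eqref{eq:herm}, the $M$ roots of $W_{V(Z)}$ that are $o(R)$ equal $\eta z_0-Z+\sigma(h_i+o(1))$. No two of them can both be $o(R^{1/2})$, a contradiction.

Let $D=R^{1/3}$, and put $r=\max\{r_2(V(Z)),R^{3/10}\}=o(R^{1/3})$. The numbers $y_j=-\ell_j(Z)-c_j$, $4\le j<L$, are $\cO(R)$, so $|y_j|\le r^j$ for large $R$. Apply Theorem~\ref{th:coll} to $V(Z)$. It gives $z=\cO(r)$, $u=\cO(r^2)$ and $v=\cO(r^3)$, all of which are $o(R)$. By Eq.~\eqref{eq:tauZ}, the polynomial $\tau_U(\,\cdot\,,u',v')$ has a multiple root at $(z+Z+c_1)/\eta\to z_0$, where
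\[
u'=\frac{u+\ell_2(Z)+c_2}{\eta^2}=\frac{A_2+o(1)}{\eta},\qquad
v'=\frac{v+\ell_3(Z)+c_3}{\eta^3}=\frac{A_3+o(1)}{\eta^2}.
\]
Here $A_2$ and $A_3$ are taken at the limiting phase. Thus $\Delta_{z_0}(u',v')=0$. Let $p_0$ be the least value of $a+2b$ among the monomials of $\Delta_{z_0}$. Then
\[
0=\eta^{p_0}\Delta_{z_0}(u',v')\to\Delta_{z_0}^{\rm in}(A_2,A_3).
\]
So the limiting phase is resonant, although it lies in $\Theta$. This proves Eq.~\eqref{eq:sep}.

\noindent\textbf{3. The number and positions of the points $Z_i$.}
Let $Z\in\Omega$ satisfy $r_1(V(Z))\le c_0D$, and let $z_1$ be a root of $W_{V(Z)}$ of least modulus. We have $V(Z+Y)=\E(\bl(Y))V(Z)$, and $s_\nu(\bl(Y))=\cO(|Y|(1+|Y|)^{|\nu|-1})$ for $\nu\ne\emptyset$. Proposition~\ref{pr:size}(ii) with $r=c_0D$ and Eq.~\eqref{eq:CB} give
\begin{equation}\label{eq:lin}
C_Z\Psi(Z+Y)=Y-z_1+\cO\Big(\frac{|Y|(1+|Y|+|z_1|)}{D}\Big),\qquad |Y|\le c_0D,
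\end{equation}
where $C_Z\ne0$ does not depend on $Y$. Choose $0<\delta_1\le\min\{\delta,c_0\}/2$ so small that, for large $R$, the error is at most $|Y|/4$ whenever $|Y|,|z_1|\le2\delta_1D$. There are two consequences.
\begin{enumerate}[(a)]
\item At $Z=Z_i$ we have $z_1=0$. So $Z_i$ is an isolated zero of $\Psi$ with winding number $1$, and there is no other zero within distance $2\delta_1D$. This proves assertion~1.
\item If $0<|z_1|\le\delta_1D$, the error on the circle $|Y|=2|z_1|$ is smaller than $|Y-z_1|$. So $\Psi$ has a zero within distance $2|z_1|$ of $Z$.
\end{enumerate}

By Part~1, every $Z_i$ is within $o(R)$ of $\eta z_0$ for some nonzero root $z_0$ of $P$. Also $\Psi(\eta z)\to P(z)$ locally uniformly. So $\Psi$ has winding number $M$ along $|Z-\eta z_0|=\delta R$, where $M$ is the multiplicity of $z_0$. By (a), this circle encloses exactly $M$ of the points. Their total number is $\Gamma-\Gamma_0$.

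Taking $Z=\eta z_0+\sigma w$ in Eq.~\eqref{eq:herm} gives
\[
(\eta/\sigma)^M\Psi(\eta z_0+\sigma w)=C_1H_\mu(w)+\cO(R^{-1/2}).
\]
By the same winding argument, a small fixed disc about a $p$-fold root $h$ of $H_\mu$ contains exactly $p$ zeros $w$. At these zeros $H_\mu(w)=\cO(R^{-1/2})$, so $w-h=\cO(R^{-1/(2p)})$. Since $\deg H_\mu=M$, this proves assertion~2.

\noindent\textbf{4. The uniform estimate.}
By Theorem~\ref{th:F} and Proposition~\ref{pr:local}(i),
\begin{equation}\label{eq:decay}
|\hat q_\alpha^{[1]}(Z)-1|+|\hat q_\alpha^{[\hat\cN]}(Z;\bc)-1|\le C/(1+|Z|).
\end{equation}
We divide the plane into three regions and use the Lipschitz property of $F_\alpha$ in each.

If $|Z|\le\delta R$, Proposition~\ref{pr:local}(ii) for $U^{(1/\eta)}$ gives $\hat q_\alpha^{[\cN]}(Z)=\hat q_\alpha^{[\hat\cN]}(Z;\bc)+\cO(1/R)$.

Next let $|Z-Z_i|\le\delta_1D$. By Eq.~\eqref{eq:sep} and Proposition~\ref{pr:size}(ii), the space $V(Z_i)$ satisfies the hypothesis of Proposition~\ref{pr:local}(ii) with $\mu=\square$ and $r=c_0D$. We apply it with $\bc=\mathbf 0$, decreasing $\delta_1$ if necessary. This gives $\hat q_\alpha^{[\cN]}(Z)=\hat q_\alpha^{[1]}(Z-Z_i)+\cO(1/D)$.

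In the remaining region, $r_1(V(Z))>\delta_1D/2$. Indeed, otherwise $\Psi$ would have a zero within distance $\delta_1D\le\delta R/2$ of $Z$, by (b). This zero would lie in $\Omega$ and so be one of the points $Z_i$. Proposition~\ref{pr:size}(i) now gives $\hat q_\alpha^{[\cN]}(Z)=1+\cO(1/D)$.

In each region, the remaining waves in Eq.~\eqref{eq:main} differ from $1$ by $\cO(1/D)$. This follows from Eq.~\eqref{eq:decay}, assertion~1, and the bound $|Z_i|\ge2\delta R$. Assertion~3 follows, and the proof is complete.
\end{proof}

\end{document}
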